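\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{frontmatter}

\title{On quotients of Weierstrass semigroups and the realization of sparse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every numerical semigroup is a quotient $\sH/N$ of a Weierstrass semigroup. In particular, one half of a Weierstrass semigroup need not be Weierstrass. However, a quotient of genus $r$ is Weierstrass as soon as the nongaps of $\sH$ up to $N(3r+1)$ are multiples of $N$, and $3r+1$ cannot be replaced by $3r-16$. In the opposite direction, we realize all saturated semigroups and several further families of Arf semigroups. As an application, we answer the three questions of Contiero, Moreira and Veloso on sparse Weierstrass semigroups.
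\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\sH$ be a numerical semigroup of genus $g$. It is a \emph{Weierstrass semigroup} if it is the set of pole orders of the functions on a smooth projective curve which are regular away from one point. Buchweitz \cite{Buc} found the first semigroups without this property. A second source of examples comes from the \emph{quotients}
$$\sH/N:=\{n\in\N\,;\,Nn\in\sH\}.$$
Indeed, Torres \cite{T} proved that, if $\sH/2$ has genus $r$ and $g\geq 6r+4$, then a curve realizing $\sH$ is a double covering of a curve realizing $\sH/2$ (see \cite{T2} for coverings of higher degree). Komeda \cite{K3} raised the problem of whether $\sH/2$ is Weierstrass whenever $\sH$ is.

Contiero--Moreira--Veloso \cite{CMV} met the same problem for \emph{sparse semigroups}, those whose consecutive gaps differ by at most $2$. This class was introduced in \cite{MTV} and contains the Arf semigroups. They classified its members of large genus and left three questions on their realization. One of them asks whether the Weierstrass property descends to $\sH/2$ for $g\geq 4r+1$, a range in which the curve need not be a double covering.

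In this work we show that descent fails in general, and we locate the threshold beyond which it holds. We also give constructions in the opposite direction, which produce sparse Weierstrass semigroups from smaller ones.

Section \ref{quot} deals with quotients. Suppose that $\sH$ is Weierstrass, that $\sH/N$ has genus $r$, and that the nongaps of $\sH$ up to $N(3r+1)$ are multiples of $N$. We prove that $\sH/N$ is then Weierstrass (Theorem \ref{descent}). Without such a hypothesis the quotient is arbitrary: every numerical semigroup is the quotient of a Weierstrass semigroup by any sufficiently large integer (Theorem \ref{universal}). This solves Komeda's problem in the negative (Corollary \ref{half}). The same construction shows that $3r+1$ is optimal up to an additive constant (Theorem \ref{sharp}).

In Section \ref{arf} we prove that $N\sH'\cup[c,\infty)$ is Weierstrass whenever $\sH'$ is Weierstrass and $c$ is at least $N$ times its conductor (Theorem \ref{ascent}). It follows that all saturated semigroups are Weierstrass (Corollary \ref{saturated}). The first layer of this class consists of the ordinary and hyperordinary semigroups, realized by Pinkham \cite{P} and Rim--Vitulli \cite{RV}. We also realize the Arf closures of all two-generated semigroups, and the Arf semigroups whose distinct multiplicities decrease fast enough (Corollaries \ref{twogen} and \ref{lacunary}). Unlike the existence theorems of Eisenbud--Harris \cite{EH} and Pflueger \cite{Pf}, these results involve no bound on the weight. They fall short of covering all Arf semigroups.

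In the last section we answer the three questions of \cite{CMV} affirmatively. A semigroup in their classification is Weierstrass if and only if its half is (Theorem \ref{sparse}).

\section{Quotients of Weierstrass semigroups}\label{quot}

We work over $\C$. Unless stated otherwise, curves are smooth, projective and irreducible. Given a point $P$ of a curve, $R(P)$ denotes the ring of functions regular away from $P$, and $H(P)$ the semigroup of their pole orders. The \emph{pole order} of an arbitrary nonzero function $f$ is $-v_P(f)$, which may be negative. Intervals such as $[c,\infty)$ consist of integers.

We use two known realization results. A semigroup is Weierstrass if its multiplicity is at most $5$ \cite{Mac,K1,K2}, or if it has at most one gap larger than its multiplicity \cite{P,RV}.

The next two lemmas are standard (compare \cite{T2,CPZ}).

\begin{lemma}\label{trace}
If a covering $\cX\to\cY$ of degree $N$ is totally ramified at $P$, and $Q$ is the image of $P$, then $H(Q)=H(P)/N$.
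\end{lemma}

\begin{proof}
Pulling back functions gives one inclusion. Let $f\in R(P)$ have pole order $Nt$, and let $z$ be a local parameter at $Q$. The trace of $z^tf$ takes the value $N\cdot(z^tf)(P)\neq0$ at $Q$. So the trace of $f$, which lies in $R(Q)$, has pole order $t$.
\end{proof}

Let $(\cY,Q)$ be a pointed curve and $\Delta$ a divisor supported away from $Q$. We write $T(\Delta)$ for the set of pole orders at $Q$ of the functions $f\neq0$ with $\dv f+\Delta\geq0$ away from $Q$. Thus $t\in T(\Delta)$ if and only if $h^0(\Delta+tQ)>h^0(\Delta+(t-1)Q)$.

\begin{lemma}\label{cyclic}
Let $a$ and $M$ be coprime positive integers. Assume that $aQ-M\Delta$ is linearly equivalent to a reduced effective divisor $B$ not containing $Q$. Then there is a covering of $\cY$ of degree $M$, totally ramified at a point $P$ over $Q$, with
$$H(P)=\{na+Mt\,;\,0\leq n<M,\ t\in T(n\Delta)\}.$$
\end{lemma}

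\begin{proof}
Take $h$ with $\dv h=B+M\Delta-aQ$, and adjoin $y$ with $y^M=h$. There is a single point $P$ over $Q$, and $y$ has pole order $a$ there. The ring $R(P)$ is the sum of its eigenspaces under the Galois group. For $0\leq n<M$ and $f\in\C(\cY)^*$, we have $fy^n\in R(P)$ if and only if $\dv f+n\Delta+\frac nMB\geq0$ away from $Q$. The last summand may be dropped because $B$ is reduced. Finally, different eigenspaces have different pole orders modulo $M$.
\end{proof}

We also need the linear Kneser theorem of Hou--Leung--Xiang \cite{HLX}. Let $U,V$ be nonzero $K$-subspaces of a finite separable field extension of $K$, and let $UV$ be the span of their products. Then
\begin{equation}\label{kneser}
\dim_K UV\geq\dim_KU+\dim_KV-\dim_K\{z\,;\,zUV\subseteq UV\}.
\end{equation}
The idea of bounding a reduced basis through products of subspaces comes from work on scrollar invariants \cite{V,VV}. Here we apply it only to the part of the function field that corresponds to the multiples of $N$.

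\begin{theorem}\label{descent}
Let $\sH$ be a Weierstrass semigroup, let $N\geq2$, and let $r$ be the genus of $\sH':=\sH/N$. If every nongap of $\sH$ not exceeding $N(3r+1)$ is a multiple of $N$, then $\sH'$ is a Weierstrass semigroup.
\end{theorem}

\begin{proof}
Let $\sH=H(P)$ with $P\in\cX$, and let $m$ be the multiplicity of $\sH'$. By the results recalled above, we may assume that $r>m\geq6$.

Let $w_0=0,w_1,\dots,w_{m-1}$ be the least elements of $\sH'$ in the residue classes modulo $m$. Choose $u$ and $f_0=1,f_1,\dots,f_{m-1}$ in $R(P)$, with pole orders $Nm$ and $Nw_0,\dots,Nw_{m-1}$. Let $V$ be the $\C(u)$-span of the $f_i$. The nonzero terms of a $\C(u)$-linear combination of the $f_i$ have distinct pole orders modulo $Nm$. Hence $V$ has dimension $m$, and all its pole orders are multiples of $N$. It follows that the set of pole orders of $V\cap R(P)$ is $N\sH'$. By hypothesis, each nongap up to $N(3r+1)$ is the pole order of some $u^jf_i$ with $j\geq 0$, so
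\begin{equation}\label{inV}
H^0\bigl(\cX,\SO_{\cX}(N(3r+1)P)\bigr)\subseteq V.
\end{equation}

The set $K:=\{z\in\C(\cX)\,;\,zV\subseteq V\}$ is a field, and $\C(u)\subseteq K\subseteq V$. Put $d:=\dim_KV$. Then $d$ divides $m$ and $[\C(\cX):K]=Nd$. Write $K=\C(\cY)$ and let $Q\in\cY$ be the image of $P$. Since $P$ is the only pole of $u$, the covering $\cX\to\cY$ is totally ramified at $P$. By Lemma \ref{trace}, $H(Q)=\sH'/d$. If $d=1$ we are done, so let $d\geq2$. Denote by $\tau$ the genus of $\cY$.

Let $0=o_0<o_1<\dots<o_{d-1}$ be the least elements of $\sH'$ in the residue classes modulo $d$. They occur among the $w_j$. The corresponding functions $\phi_0,\dots,\phi_{d-1}$ among the $f_j$ have distinct pole orders modulo $Nd$, so they form a $K$-basis of $V$. We claim that
\begin{equation}\label{pairs}
o_i+o_{d-i}\geq3r+2,\qquad i=1,\dots,d-1.
\end{equation}
Suppose this fails for some $i$, and let $V_j$ be the $K$-span of $\phi_0,\dots,\phi_j$. By \eqref{inV}, $V_iV_{d-i}\subseteq V$. Since $(i+1)+(d-i+1)>d$, the sums $o_j+o_k$ with $j\leq i$ and $k\leq d-i$ meet every class modulo $d$. So $V_iV_{d-i}$ has dimension at least $d$, and equals $V$. Its stabilizer is therefore $K$, and \eqref{kneser} gives $d\geq d+1$. This proves the claim.

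The semigroup $\sH'$ has $\tau$ gaps divisible by $d$, and at least $\lfloor o_i/d\rfloor$ gaps congruent to $o_i$. Summing \eqref{pairs} over $i$, we get
$$r\ \geq\ \tau+\frac1d\sum_{i=1}^{d-1}o_i-\frac{d-1}2\ \geq\ \tau+\frac{(d-1)(3r+2-d)}{2d},$$
that is,
\begin{equation}\label{key}
2d\tau+(d-3)(r-d)\leq2.
\end{equation}
Recall that $r>m\geq d$. If $d\geq3$, then \eqref{key} forces $\tau=0$. So $d\in\sH'$ and $d=m\geq6$, which contradicts \eqref{key}. Thus $d=2$, and \eqref{key} reads $r\geq4\tau$.

We now construct a new double covering of $\cY$. We have $V=K\oplus K\phi_1$. Consider the coefficients $b$ of the elements $a+b\phi_1$ of $V\cap R(P)$. They form a nonzero fractional ideal of $R(Q)$, which is defined by the condition $\dv b+\Delta\geq0$ away from $Q$, for some divisor $\Delta$.

The odd nongaps of $\sH'$ are exactly the elements of $o_1+2T(\Delta)$. Indeed, if the pole order of $a+b\phi_1$ is an odd multiple of $N$, it is the pole order of $b\phi_1$. Conversely, let $a+b\phi_1\in R(P)$ with $b\neq0$. As long as its pole order is an even multiple of $N$, we can lower it by subtracting an element of $R(Q)$, because $H(Q)=\sH/(2N)$. This does not change $b$, and it stops after finitely many steps.

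For large $t$, Riemann--Roch shows that $T(\Delta)$ has $t+\deg\Delta+1-\tau$ elements not exceeding $t$. Counting the $r-\tau$ odd gaps of $\sH'$, we find $r-\tau=(o_1-1)/2-\deg\Delta+\tau$. Hence
$$\deg(o_1Q-2\Delta)=2r-4\tau+1\geq2\tau+1,$$
and $o_1Q-2\Delta$ is very ample. Lemma \ref{cyclic} yields a double covering of $\cY$ with Weierstrass semigroup $2H(Q)\cup(o_1+2T(\Delta))=\sH'$.
\end{proof}

Let us now see what happens below this threshold. By a \emph{graded ring} we mean a finitely generated algebra $A=\bigoplus_{n\geq0}A_n$ with $A_0=\C$.

\begin{lemma}\label{section}
Let $A$ be a graded normal Cohen--Macaulay domain and let $b\geq1$. There is a curve $\cY$ of genus $\gamma$, with a line bundle $L$ of degree $l>0$, such that $h^0(L^n)=\dim A_n$ for $0\leq n\leq b$. Moreover, $\gamma/l$ can be made arbitrarily large.
\end{lemma}

\begin{proof}
Adjoin to $A$ four variables of degrees $b+1,\dots,b+4$, and call the resulting ring $A$ again. Let $e$ be its dimension. Consider the smooth points of $\operatorname{Spec}A$ at which at most one of the new variables vanishes. They form a principal $\C^*$-bundle over a smooth open set $U\subseteq\operatorname{Proj}A$, whose complement has codimension at least $2$.

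Let $\delta>b$ be sufficiently divisible. By Bertini's theorem, $e-2$ general elements of $A_\delta$ cut out a curve $\cY\subseteq U$. Put $L:=\SO(1)|_{\cY}$. The quotient of $A$ by these elements has depth $2$. So it equals the ring of functions on its punctured spectrum, which is $\bigoplus_n H^0(L^n)$. This proves the first assertion.

By adjunction, $2\gamma-2=K_U\cdot\cY+(e-2)\delta l$. Both $K_U\cdot\cY$ and $l$ are fixed multiples of $\delta^{e-2}$, so $\gamma/l\to\infty$ as $\delta\to\infty$.
\end{proof}

\begin{proposition}\label{graded}
Let $A$ be a graded normal Cohen--Macaulay domain such that $\sH':=\{n\,;\,A_n\neq0\}$ is a numerical semigroup. Let $\nu\geq0$ be such that $\dim A_n\leq1$ for all $n\leq\nu$. Then, for every sufficiently large $N$, there is a Weierstrass semigroup $\sH$ with $\sH/N=\sH'$, all of whose nongaps up to $N\nu$ are multiples of $N$.
\end{proposition}

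\begin{proof}
Let $b$ exceed $\nu$, the gaps of $\sH'$ and its minimal generators. Take $(\cY,L)$ as in Lemma \ref{section}, with $\gamma>4(\nu+1)(\nu+2)l$. For large $N$, Bertrand's postulate gives two primes $M$ with
$$\frac{(\nu+1)N}{\gamma}<M<\frac{N}{(\nu+2)l}.$$
Their product exceeds $N$, so we may fix one which does not divide $N$. For large $N$ we also have $M>b$ and $N-Ml\geq2\gamma+1$.

Let $\Delta$ be a divisor of $L$ and let $Q\in\cY$ be general. For $0\leq n<M$, the point $Q$ is not a ramification point of $|n\Delta|$ or of $|K_{\cY}-n\Delta|$. Therefore
$$T(n\Delta)=\{t\,;\,-h^0(L^n)<t\leq0\}\cup\{t\,;\,t>h^1(L^n)\}.$$
Since $NQ-M\Delta$ is very ample, Lemma \ref{cyclic} shows that
$$\sH:=\{nN+Mt\,;\,0\leq n<M,\ t\in T(n\Delta)\}$$
is a Weierstrass semigroup. For $n\leq b$, we have $nN\in\sH$ if and only if $0\in T(n\Delta)$, that is, if and only if $A_n\neq0$. By the choice of $b$, this gives $\sH/N=\sH'$.

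It remains to bound the nongaps $nN+Mt$ with $t\neq0$. If $t>0$, then $t\geq h^1(L^n)+1\geq\gamma-nl$, and so
$$nN+Mt\geq M\gamma+n(N-Ml)>N\nu.$$
If $t<0$, then $h^0(L^n)\geq2$, so that $n\geq\nu+1$. Since $t\geq-nl$, we get
$$nN+Mt\geq n(N-Ml)>\frac{(\nu+1)^2}{\nu+2}\,N>N\nu.$$
\end{proof}

\begin{theorem}\label{universal}
Let $\sH'$ be any numerical semigroup. For every sufficiently large $N$, there is a Weierstrass semigroup $\sH$ with $\sH/N=\sH'$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{graded}, with $\nu=0$, to a polynomial ring whose variables have the generators of $\sH'$ as degrees.
\end{proof}

\begin{corollary}\label{half}
For every $p\geq2$, there is a Weierstrass semigroup whose quotient by $p$ is not Weierstrass.
\end{corollary}

\begin{proof}
Write a non-Weierstrass semigroup as $\sH/p^j$ with $\sH$ Weierstrass. Take the last Weierstrass term of the sequence $\sH,\sH/p,\dots,\sH/p^j$.
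\end{proof}

A better choice of the ring $A$ shows that Theorem \ref{descent} is sharp up to an additive constant.

\begin{theorem}\label{sharp}
Let $r\geq16$ and let $N$ be sufficiently large. There is a Weierstrass semigroup $\sH$, all of whose nongaps up to $N(3r-16)$ are multiples of $N$, such that $\sH/N$ has genus $r$ and is not Weierstrass.
\end{theorem}

\begin{proof}
Put $m:=r-3\geq13$, and let $\sH'$ be the semigroup with gaps
$$1,\dots,m-1,\quad 2m-7,\quad 2m-5,\quad 2m-2,\quad 2m-1.$$
For $m=13$ this is Buchweitz's example, and his argument applies to every $m$. The sums of two gaps cover $[2,3m-2]$, and the four largest gaps give ten further sums. A curve realizing $\sH'$ would thus have $3m+7>3r-3$ independent quadratic differentials, which is impossible.

Let
$$A:=\C[st^m,st^{m+1},\dots,st^{2m-8}][z_1,z_2,z_3],$$
where $s^jt^i$ has degree $i$, and $z_1,z_2,z_3$ have degrees $2m-6$, $2m-4$, $2m-3$. This is a polynomial ring over the coordinate ring of a rational normal curve, so it is normal and Cohen--Macaulay. The degrees of its generators are the nongaps of $\sH'$ in $[m,2m-1]$, and their pairwise sums cover $[2m,3m-1]$. So its semigroup of degrees is $\sH'$. The monomials of degree at most $3m-7$ have the form $1$, $st^i$, $z_j$ or $s^2t^i$, and their degrees are distinct. Now apply Proposition \ref{graded} with $\nu=3m-7=3r-16$.
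\end{proof}

\section{Saturated and Arf semigroups}\label{arf}

We turn to the opposite direction. For $N=2$, statements like the following one come from the usual construction of double coverings (compare \cite{BC,K3}). For arbitrary $N$ we create nodes on a cyclic covering and smooth them, a device familiar from the study of Tschirnhausen bundles \cite{DP}.

\begin{theorem}\label{ascent}
Let $\sH'$ be a Weierstrass semigroup with conductor $c'$. If $N\geq2$ and $c\geq\max\{1,Nc'\}$, then $N\sH'\cup[c,\infty)$ is a Weierstrass semigroup.
\end{theorem}

\begin{proof}
Let $\sH'=H(Q)$ with $Q\in\cY$. The pairs $(Q_0,\Delta)\in\cY\times\operatorname{Pic}^0(\cY)$ with $N\Delta\sim Q-Q_0$ form an \'etale covering of $\cY$. The open conditions
$$h^1(n\Delta+(c'-1)Q)=0,\qquad 0\leq n<N,$$
hold at $(Q,0)$. Hence they hold at some pair with $Q_0\neq Q$, and for this pair $[c',\infty)\subseteq T(n\Delta)$. Lemma \ref{cyclic}, with $a=1$ and $B=Q_0$, gives a covering $\cX_0\to\cY$ of degree $N$, totally ramified at a point $P$ over $Q$. All gaps at $P$ are smaller than $Nc'$.

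Let $U:=H^0(\cX_0,\SO((c-1)P))$, let $U_0\subseteq U$ be the subspace of functions coming from $\cY$, and put $\delta:=\dim U/U_0$. A function in $U\setminus U_0$ is nonconstant on a general fibre. So we can choose successively $\delta$ pairs of points $(p_i,p_i')$, each pair in its own unramified fibre, such that the conditions $f(p_i)=f(p_i')$ cut out $U_0$ in $U$.

Identify $p_i$ with $p_i'$ for each $i$. We obtain an irreducible nodal covering $\cX_1\to\cY$ on which $h^0((c-1)P)=\dim U_0$. Its arithmetic genus is
$$(c-\dim U)+\delta=c-\dim U_0.$$

Over a small disc around the image of a node, with coordinate $z$, this covering consists of $N-2$ separate sheets and the curve $v^2=z^2$. Replace the latter by $v^2=z^2-\epsilon$. Over a boundary annulus this is still a pair of separate sheets, so it can be glued to the rest of the covering. Doing so at every node, we get a proper flat family. For small $\epsilon\neq0$, its member is a smooth connected covering of $\cY$ of genus $c-\dim U_0$, totally ramified at $P$.

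On this curve $H(P)\supseteq N\sH'$, while $h^0((c-1)P)\leq\dim U_0$ by semicontinuity. Thus $H(P)$ and $N\sH'$ agree below $c$. This already accounts for $c-\dim U_0$ gaps, so there are no others.
\end{proof}

A semigroup $\sH$ is \emph{saturated} if $n+\gcd(\sH\cap[0,n])\in\sH$ for every positive $n\in\sH$. Saturated semigroups are Arf (see \cite{RG}), and hence sparse.

\begin{corollary}\label{saturated}
Every saturated numerical semigroup is a Weierstrass semigroup.
\end{corollary}

\begin{proof}
We use induction on the conductor $c$, and may assume that $\sH$ is not ordinary. Let $n>0$ be the largest nongap below $c$, and put $N:=\gcd(\sH\cap[0,n])$. Then $n+N\geq c\geq n+2$. The semigroup
$$\sH':=\{h/N\,;\,h\in\sH,\ h\leq n\}\cup[n/N,\infty)$$
is saturated and has conductor at most $n/N$. Since $\sH=N\sH'\cup[c,\infty)$, Theorem \ref{ascent} applies.
\end{proof}

Let $\sH=\{0=n_0<n_1<\dots\}$ be an \emph{Arf semigroup}, that is, $n_i+n_j-n_k\in\sH$ whenever $i\geq j\geq k$. Its \emph{multiplicity sequence} consists of the differences $m_i:=n_i-n_{i-1}$ that are larger than $1$. It is nonincreasing, and $g=\sum(m_i-1)$. Deleting its first term gives the sequence of an Arf semigroup $\sH'$, with $m_1\in\sH'$ and $\sH=\{0\}\cup(m_1+\sH')$. We give two geometric ways of passing from $\sH'$ back to $\sH$.

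The first one uses plane curves. We say that a pencil $F+\mu G$ of polynomials in $x,y$ has \emph{type} $(p,q)$ if its general member is an integral curve with a single place $P$ at infinity, at which $x$ and $y$ have pole orders $p,q\geq1$. The \emph{semigroup of the pencil} is $H(P)$, computed on the smooth model of a general member. The proof below adds a fibre to a curve on a ruled surface; see \cite{DP,VV} for related constructions.

\begin{lemma}\label{pencil}
If $\sH'$ is the semigroup of a pencil of type $(p,q)$, then both $\sH'$ and $\{0\}\cup(p+\sH')$ are semigroups of pencils of type $(p,p+q)$.
\end{lemma}

\begin{proof}
A general member is finite of degree $p$ over the $x$-line. So we may assume that $F$ is a general member, monic of degree $p$ in $y$, and that $\deg_yG<p$. The pencil $x^pF(x,y/x)+\mu x^pG(x,y/x)$ has type $(p,p+q)$ and semigroup $\sH'$.

For the second semigroup, blow up $\PP^1\times\PP^1$ to get a surface $Z$ on which $\mu:=-F/G$ is a morphism. Since $F$ is general, $\cX':=\mu^{-1}(0)$ is the smooth model of $F=0$. It is transversal to the union of the supports of $x^{-1}(\infty)$ and $\dv y$. Let $E$ be the only component of this union through $P$. Then $x$ and $y$ have poles of orders $p$ and $q$ along $E$. After translating $x$, we may assume that $\Phi:=x^{-1}(0)$ is a general fibre of $x$.

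The curves $x\mu=\lambda$, for $\lambda\in\C$, lie in a pencil containing the connected nodal curve $\cX'+\Phi$. Its base points are $P$ and the points of $\Phi\cap\mu^{-1}(\infty)$, and $\cX'+\Phi$ is smooth at all of them. So a general member $\cX$ is smooth, connected, and transversal to $E$ at $P$. Since $\cX\cdot\Phi=p$, the point $P$ is the only pole of $x$ on $\cX$. If $\cX'$ has genus $\gamma$, then $\cX$ has genus $\gamma+p-1$.

Put $W:=H^0(Z,K_Z+\cX'+\Phi)$. As $Z$ is rational, restriction identifies $W$ with $H^0(\cX,K_{\cX})$. The restriction $W\to H^0(\cX',K_{\cX'}+pP)$ is injective, because $(K_Z+\Phi)\cdot\Phi<0$. By dimension it is bijective.

The divisor of a nonzero element of $W$ has degree $p-2$ on the fibres of $x$, while $E$ has multiplicity $p$ in its fibre. So no horizontal component of this divisor meets $E$. Near $P$ the divisor is therefore a multiple of $E$, and the element vanishes to the same order at $P$ on $\cX$ and on $\cX'$. Thus $|K_{\cX}|$ and $|K_{\cX'}+pP|$ have the same vanishing sequence at $P$. The gaps of $\cX$ at $P$ are then $1,\dots,p-1$ and the numbers $p+\ell$, where $\ell$ is a gap of $\sH'$.

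Finally, $\cX$ has equation $xF+\lambda G=0$. Its image under $(x,y)\mapsto(x,xy)$ is
$$x^pF(x,y/x)+\lambda x^{p-1}G(x,y/x)=0.$$
This polynomial is monic in $y$, so $P$ is its only place at infinity. The pencil in $\lambda$ has type $(p,p+q)$ and semigroup $\{0\}\cup(p+\sH')$.
\end{proof}

Define the \emph{Euclidean sequence} $E(p,q)=E(q,p)$ as follows: $E(p,p)$ is empty, and for $p<q$ the sequence $E(p,q)$ is $p$ followed by $E(p,q-p)$.

\begin{theorem}\label{euclid}
If the multiplicity sequence of an Arf semigroup is a subsequence of some $E(p,q)$, then the semigroup is Weierstrass.
\end{theorem}

\begin{proof}
We show by induction on $p+q$ that it is the semigroup of a pencil of type $(p,q)$. If $p=q$, the semigroup is $\N$, and we take $x-(y-x)^p+\mu$. If $p<q$, we apply Lemma \ref{pencil} to a pencil of type $(p,q-p)$, choosing the alternative according to whether the subsequence uses the first term of $E(p,q)$. If $p>q$, we exchange $x$ and $y$.
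\end{proof}

\begin{corollary}\label{twogen}
The following are Weierstrass semigroups:
\begin{enumerate}
\item the Arf closure of $\langle p,q\rangle$, for any coprime $p$ and $q$;
\item every Arf semigroup whose multiplicity sequence takes at most two values.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): For $p<q$, the Arf closure satisfies $\operatorname{Arf}(p,q)=\{0\}\cup(p+\operatorname{Arf}(p,q-p))$ (see \cite{RG}). So its multiplicity sequence consists of the terms of $E(p,q)$ larger than $1$.

(2): Suppose the sequence has $k$ terms $m$ followed by $j$ terms $a<m$. If $j=0$ or $a$ divides $m$, the semigroup is saturated. Otherwise, $m\in a\N\cup[ja,\infty)$ forces $m>ja$, and we have a subsequence of $E(m,km+a)$.
\end{proof}

The second construction starts from an arbitrary Weierstrass semigroup.

\begin{theorem}\label{lift}
Let $\sH'$ be a Weierstrass semigroup of genus $\gamma$. If $m\geq\max\{2,6\gamma+1\}$ and $k\geq1$, then $\sH:=m\N\cup(km+\sH')$ is a Weierstrass semigroup.
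\end{theorem}

\begin{proof}
Let $\sH'=H(Q)$ with $Q\in\cY$. Take general effective divisors $D_0,D_1$ of degree $\gamma$, so that $h^0(K_{\cY}-D_i)=0$. The divisor $mQ-2D_0-2D_1$ is nonspecial and very ample. Hence there are functions $f\in H^0(\SO(mQ))$ such that $f-i$ vanishes on $2D_i$ for $i=0,1$. Choose a general one. It has pole order $m$, and $f-i$ vanishes to order exactly $2$ on $D_i$. The other zeros of $f-i$ are simple, since a double zero at a given point imposes two conditions on $f$.

The permutations $(1\,2)(3\,4)\cdots$ and $(2\,3)(4\,5)\cdots$ of $k+1$ letters contain $k$ transpositions in all, and their product is a $(k+1)$-cycle. By Riemann's existence theorem, there is a rational function $\rho(x)$ of degree $k+1$ with $2k$ simple critical points, such that $k$ of them, say $\xi_1,\dots,\xi_k$, lie over $\{0,1\}$, and the others lie over regular values of $f$. In particular, the poles of $\rho$ are simple. We take $x=\infty$ to be one of them, and let $q(x)$ be a polynomial of degree $k$ vanishing at the others.

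Let $\Gamma\subseteq\cY\times\PP^1$ be given by $f=\rho(x)$, with first projection $\pi$. The only pole of $x$ on $\Gamma$ is the smooth point $P:=(Q,\infty)$, and it has order $m$. So $\Gamma$ is irreducible. Its singularities are the $k\gamma$ nodes $(Q',\xi_j)$ with $Q'\in D_{\rho(\xi_j)}$, and its dualizing sheaf is $\pi^*K_{\cY}\otimes x^*\SO(2k)$. Hence its normalization $\cX$ has genus $\gamma+k(m-1)$, which is the genus of $\sH$. It suffices to prove that $\sH\subseteq H(P)$.

The powers of $x$ lie in $R(P)$, and so do the functions $q(x)u$ with $u\in H^0(\SO(mQ))$. They provide all nongaps of $\sH$ up to $(k+1)m$. It remains to see that $h^0(K_{\cX}-(k+1)mP)=0$.

A section of this divisor is a section of $\pi^*K_{\cY}\otimes x^*\SO(k-1)$ on $\Gamma$ which vanishes at the nodes. We have $\rho_*\SO(k-1)\cong\SO^{k}\oplus\SO(-1)$ and $h^0(K_{\cY}-mQ)=0$. So, by flat base change, such a section is a polynomial in $x$ of degree less than $k$ with coefficients in $H^0(K_{\cY})$. Its value at $\xi_j$ is a differential vanishing on $D_{\rho(\xi_j)}$, hence zero. Having $k$ roots, the polynomial is zero.
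\end{proof}

Induction on the number of distinct multiplicities gives:

\begin{corollary}\label{lacunary}
An Arf semigroup is Weierstrass if each term $m_i$ of its multiplicity sequence satisfies $m_i>6\sum_{j\,:\,m_j<m_i}(m_j-1)$.
\end{corollary}

\section{On limit sparse Weierstrass semigroups}

The conductor of a semigroup of genus $r$ is at most $2r$. So Theorems \ref{descent} and \ref{ascent} combine into an equivalence.

\begin{corollary}\label{iff}
Let $\sH'$ be a numerical semigroup of genus $r$, let $N\geq2$ and let $c\geq N(3r+1)$. Then $N\sH'\cup[c,\infty)$ is Weierstrass if and only if $\sH'$ is Weierstrass.
\end{corollary}

For $N=2$ and $c=2g-2r$, the hypothesis reads $g\geq4r+1$. The two implications then answer Questions 4.5 and 4.6 of \cite{CMV}.

\begin{remark}
In this range the curve need not cover a curve realizing $\sH'$. For $r=1$ and $g=5$, the gaps are $1,2,3,5,7$ and the weight is $3$. The corresponding locus in $\mathcal M_{5,1}$ has dimension at least $10$, whereas bielliptic curves of genus $5$ depend on $8$ parameters.
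\end{remark}

The next proposition answers their remaining Question 4.8.

\begin{proposition}\label{exceptional}
For every $r>1$, the semigroup
$$\mathcal E_r:=\langle 2r+1,2r+3,\dots,4r-1\rangle\cup[6r+2,\infty)$$
is a Weierstrass semigroup.
\end{proposition}

\begin{proof}
Let $F(x,y)$ be a general polynomial whose Newton polygon has vertices $(0,0)$, $(2,0)$, $(2r+1,2)$ and $(0,4)$. By \cite{Kh}, the forms $x^{i-1}y^{j-1}dx/F_y$, with $(i,j)$ an interior lattice point, are a basis of the holomorphic differentials on the smooth model of $F=0$.

The edge from $(2r+1,2)$ to $(0,4)$ is primitive. It gives a single point $P$, where $x$, $y$ and $F_y$ have pole orders $2$, $2r+1$ and $3(2r+1)$. So the point $(i,j)$ yields the gap $(4-j)(2r+1)-2i$ at $P$.

In the rows $j=3,2,1$, the interior points have $1\leq i\leq r$, $1\leq i\leq2r$ and $1\leq i\leq r+1$, respectively. They yield the odd numbers in $[1,2r-1]$, the even numbers in $[2,4r]$, and the odd numbers in $[4r+1,6r+1]$. These are exactly the gaps of $\mathcal E_r$.
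\end{proof}

Let $\sH$ be sparse of genus $g>1$, with Frobenius number $\ell_g=2g-\kappa$. It is called \emph{limit sparse} when $g=2\kappa-1$. By \cite[Sections 3 and 4]{CMV}, if $g\geq2\kappa-1$ then one of the following holds:
\begin{enumerate}
\item[(A)] $\sH$ has multiplicity $3$;
\item[(B)] $\sH=\mathcal E_r$ for some $r>1$;
\item[(C)] $\sH=2\sH'\cup[2g-2r,\infty)$, where $\sH'$ has genus $r$ and $g\geq4r+1$.
\end{enumerate}

\begin{theorem}\label{sparse}
A sparse semigroup $\sH$ with $g\geq2\kappa-1$ is Weierstrass if and only if $\sH/2$ is Weierstrass.
\end{theorem}

\begin{proof}
In case (A), both semigroups contain $3$, so both are Weierstrass. In case (B), $\sH/2$ is ordinary, and $\sH$ is Weierstrass by Proposition \ref{exceptional}. Case (C) is Corollary \ref{iff}.
\end{proof}

For instance, Buchweitz's semigroup of genus $16$ gives a limit sparse semigroup of genus $65$ which is not Weierstrass.

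Two problems remain open. The examples in Theorem \ref{sharp} need $N$ to be large, and Section \ref{arf} does not reach every multiplicity sequence.

\begin{question}
For $N=2$, can the coefficient $3$ in Theorem \ref{descent} be lowered?
\end{question}

\begin{question}
Is every Arf semigroup a Weierstrass semigroup?
\end{question}

\end{document}
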